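\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\img}{Im}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ee}{\mathbf e}
\newcommand{\Nm}{\mathrm N}

\begin{document}

\title{Hecke bounds for orthogonal modular forms in large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, asymptotically as $n\to\infty$, how far the Fourier
expansion of a modular form for the even unimodular lattice of
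signature $(2,n)$ can vanish. A non-zero form of weight $k$ has a
non-zero coefficient at a vector $\xi$ with
$(\xi,\xi)\le(1+o(1))nk^2/(8\pi^3e)$, and the constant cannot be
improved. In large weight, the number of coefficients to be checked
exceeds the dimension of the space of forms by a factor $O(n^4)$. The
proof applies a spectral gap to a small fractional power of the
Petersson norm. It also gives a bound for Hilbert modular forms over a
field of degree $d$ which is optimal up to a factor $3000d^2$,
uniformly in the field and the level.
\end{abstract}

\maketitle

\section*{Introduction}

A non-zero modular form cannot have too many vanishing Fourier
coefficients. In one variable the precise statement goes back to Hecke.

\begin{thm*}[Hecke]
Let $F$ be a modular form of weight $k$ for a subgroup of index $m$ in
$\mathrm{PSL}_2(\ZZ)$. If $F$ vanishes at a cusp to order greater than
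$km/12$, then $F=0$.
\end{thm*}

The number $km/12$ is also the leading term of the dimension of the
space of forms. So a form can vanish about as far as linear algebra
predicts, and no further. In several variables there is no valence
formula, and the problem is to decide whether this remains true.

The case studied most is that of Siegel modular forms of degree $g$.
Forms with large order of vanishing are obtained by counting
conditions, following Tai \cite{Tai}. Bounds in the opposite direction
come from the maximum principle and the geometry of numbers, in work of
Siegel, Eichler, and Poor and Yuen \cite{PY}. Bakker and Grushevsky
\cite{BG} have recently brought the two estimates within a factor
$2+o(1)$ of each other. The maximum principle applies to other groups
too (see \cite{Pollack} for a recent version). However, it has to allow
for the point of the modular variety farthest from the cusps, while the
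count of conditions depends only on volumes. In large dimension, a
constant factor lost in the order costs an exponential factor in the
number of coefficients.

We solve the problem asymptotically for the orthogonal series, where to
our knowledge no sharp bound was available. Let $L$ be the even
unimodular lattice of signature $(2,n)$, so that $n\equiv2\pmod 8$. The
Fourier coefficients $a(\xi)$ of a modular form $F$ for
$\mathrm O^+(L)$ are indexed by vectors in a Lorentzian cone. Put
\[
\ord(F)=\inf\{\sqrt{(\xi,\xi)}\mid a(\xi)\ne0\},\qquad
\rho_n=\frac{((n/2)!)^{1/n}}{2\pi^{3/2}}\sim\sqrt{\frac{n}{8\pi^3e}}.
\]

\begin{thm*}
There is an absolute constant $C$ such that the following holds for all
sufficiently large $n$.
\begin{enumerate}
\item If $F$ has weight $k>0$ and $\ord(F)>(Cn^4)^{1/n}\rho_nk$, then
  $F=0$.
\item For every sufficiently large even $k$ there is a non-zero form of
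  weight $k$ with $\ord(F)\ge4^{-1/n}\rho_nk$.
\end{enumerate}
In particular, the supremum of $\ord(F)/k$ over all non-zero forms of
positive weight equals $\rho_n(1+O(\log n/n))$.
\end{thm*}

The same proof applies to Hilbert modular forms over any totally real
field. Earlier bounds in that setting were given by Baba, Chakraborty
and Petridis \cite{BCP}, using a Rayleigh quotient, and for real
quadratic fields by Burgos Gil and Pacetti \cite{BP}. Our bound
(Theorem~\ref{thm:hilbert}) differs from the one predicted by linear
algebra by a factor which is quadratic in the degree and independent of
everything else.

The idea is to replace the maximum of the Petersson norm $\|F\|$ by the
mean of a power $\|F\|^p$, with $p$ of size $1/k$. A spectral gap forces
this function to have small variance, so its average over a well
distributed horosphere is close to its global mean. On the other hand,
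if $\ord(F)$ is large, these averages decrease as the horosphere moves
towards the cusp. Several ingredients are familiar. The use of a
spectral gap to constrain holomorphic objects is as in the gonality
bounds of Zograf and Abramovich \cite{Abr}. The study of horospheres
through Eisenstein series is as in Zagier \cite{Zagier}. Our second
moment computation follows the method of Rogers \cite{Rogers}, which
Kelmer and Yu \cite{KY} developed for light cones of real rank one.

In the first section we outline the argument for classical modular
forms, and in the second we prove it for a general tube domain. The
third section contains the facts we need about orthogonal modular
varieties. The two parts of the theorem are proved in the fourth and
fifth sections. The sixth section treats totally real fields, and the
last one gives examples. Two elementary estimates are left to the
appendices.

\section{A spectral approach to Hecke's theorem}

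This section is only a guide; its statements are the case $d=1$ of
Section~\ref{sec:hilbert}. We write $\ee(t)=e^{2\pi it}$.

Let $F\neq0$ be a cusp form of weight $k$ for $\Gamma_0(N)$, whose
expansion starts with $\ee(Tz)$, and let $m$ be the index of
$\Gamma_0(N)$. Consider $h=(|F|y^{k/2})^p$ with $p=3/(8k)$. Selberg's
inequality $\lambda_1\ge3/16$ implies that the standard deviation of
$h$ is at most its mean. The strip $Y<y\le2Y$ covers the modular curve
about $1/(mY)$ times, and does so evenly when $mY$ is small. In that
range the average of $h$ over the strip is almost independent of $Y$.

However, the average of $|F|^pe^{2\pi pTy}$ over the horocycle of
height $y$ is a non-increasing function of $y$. Thus the average of $h$
decreases once $y>k/(4\pi T)$. The two facts are compatible only if
$T=O(km)$.

This proof loses a constant factor in the number of coefficients. Its
advantage is that in higher dimension the loss grows only polynomially.

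\section{Fractional powers of modular forms}\label{sec:general}

\subsection{The variance}
Let $V$ be a real vector space with a non-degenerate pairing,
$\Omega\subset V$ an open convex cone and $D=V+i\Omega$. Let $\Gamma$ be
a discrete group of automorphisms of $D$. We fix a complete metric on
$D$, invariant under $\Gamma$ and under real translations, such that
$X=\Gamma\backslash D$ has finite volume. The mean and variance of a
function on $X$ are denoted by $\EE$ and $\Var$.

The symbols $\nabla$ and $\Delta$ stand for the gradient and Laplacian
of $D$, or of one factor of $D$ when $D$ is a product preserved
factorwise by $\Gamma$. We assume that there is $\lambda>0$ with
\begin{equation}\label{eq:gap}
\lambda\Var(u)\le\EE|\nabla u|^2
\end{equation}
for all smooth, hence all Lipschitz, compactly supported functions $u$
on $X$.

Let $F\ne0$ be holomorphic on $D$, and let $w$ be a smooth positive
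function on $\Omega$. Assume that $\|F\|=|F(x+iy)|w(y)$ is
$\Gamma$-invariant, and that
\begin{equation}\label{eq:curv}
\Delta\log\|F\|=-b
\end{equation}
outside the zeros of $F$, for a constant $b>0$. We put
\[
p=\lambda/b,\qquad h=\|F\|^p,
\]
and assume that $h\in L^2(X)$.

\begin{lemma}\label{lem:var}
We have $\Var(h)\le(\EE h)^2$.
\end{lemma}

\begin{proof}
This is a Caccioppoli type estimate. Where $h>0$, equation
\eqref{eq:curv} gives $\Delta h=|\nabla h|^2/h-\lambda h$. By
completeness there are compactly supported Lipschitz functions
$0\le\chi_j\le1$ on $X$, tending to $1$, with $|\nabla\chi_j|\le1/j$.
Fix $\delta>0$ and write $h_\delta=\max(h-\delta,0)$. Multiplying by
$\chi_j^2h_\delta$ and integrating by parts, we get
\[
\EE\bigl(\chi_j^2(2-\delta/h)|\nabla h_\delta|^2\bigr)
=\lambda\EE(\chi_j^2hh_\delta)
-2\EE(\chi_jh_\delta\nabla\chi_j\cdot\nabla h_\delta),
\]
where the left side is integrated over $h>\delta$. On this set
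$2-\delta/h\ge1$. By Cauchy--Schwarz,
$\EE(\chi_j^2|\nabla h_\delta|^2)$ is therefore bounded in $j$, and the
last term tends to zero. Letting $j\to\infty$ and then $\delta\to0$,
Fatou's lemma gives
\[
2\,\EE(\mathbf 1_{h>0}|\nabla h|^2)\le\lambda\EE h^2.
\]
Apply \eqref{eq:gap} to $\chi_jh_\delta$ and take the same limits. We
obtain $2\Var(h)\le\EE h^2$, which is the assertion.
\end{proof}

\subsection{Averages over horospheres}
Let $\Gamma_\infty\subset\Gamma$ be a subgroup acting by real affine
maps and containing a lattice $M$ of translations. Suppose that $F$ is
$M$-periodic, with absolutely convergent expansion
$F=\sum a(\xi)\ee((\xi,z))$. Let $A(y)$ be the average of $|F(x+iy)|^p$
over $x\in V/M$. The next lemma is a variant of Hardy's theorem on
integral means.

\begin{lemma}\label{lem:decay}
Let $y,\eta\in\Omega$, and suppose that $(\xi,\eta)\ge\tau$ whenever
$a(\xi)\ne0$. Then $A(y+\eta)\le e^{-2\pi p\tau}A(y)$.
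\end{lemma}

\begin{proof}
The function $G(t)=F(x+iy+t\eta)\ee(-\tau t)$ is holomorphic on the
closed upper half plane, where it is bounded by
$\sum|a(\xi)|e^{-2\pi(\xi,y)}$. Since $|G|^p$ is bounded and
subharmonic,
\[
e^{2\pi p\tau}|F(x+iy+i\eta)|^p=|G(i)|^p
\le\int_\RR|F(x+t\eta+iy)|^p\frac{dt}{\pi(1+t^2)}.
\]
Now average over $x$.
\end{proof}

Let $H\colon\Omega\to\RR_{>0}$ be invariant under the linear parts of
$\Gamma_\infty$, and let $0\le f\le1$ be supported in $[1,2]$. For
$Y>0$ define
\[
N_Y(z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}
f\bigl(H(\img\gamma z)/Y\bigr),\qquad
\sigma(Y)=\frac{\sqrt{\Var(N_Y)}}{\EE N_Y}.
\]
In our applications $0<\EE N_Y<\infty$. Write the volume element of $D$
as $dx\,d\mu(y)$. Let $g$ be a linear automorphism of $\Omega$ which
commutes with the linear parts of $\Gamma_\infty$, multiplies $\mu$ by
a constant, and satisfies
\begin{equation}\label{eq:g}
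gy-y\in\Omega,\qquad H(gy)=2H(y),\qquad w(gy)=e^\alpha w(y)
\end{equation}
for a constant $\alpha$.

\begin{prop}\label{prop:main}
Suppose that $(\xi,gy-y)\ge\tau$ whenever $a(\xi)\ne0$ and
$Y\le H(y)\le2Y$. If $\sigma(2Y)<1$, then
\[
\frac{\lambda}{b}(2\pi\tau-\alpha)\le\log\frac{1+\sigma(Y)}{1-\sigma(2Y)}.
\]
\end{prop}

\begin{proof}
Put $m(Y)=\EE(hN_Y)/\EE N_Y$. By Cauchy--Schwarz and
Lemma~\ref{lem:var},
\[
|m(Y)-\EE h|\le\sigma(Y)\sqrt{\Var(h)}\le\sigma(Y)\EE h,
\]
and likewise for $2Y$. After unfolding, $m(Y)$ is the average of
$A(y)w(y)^p$ against $f(H(y)/Y)d\mu(y)$, over the quotient of $\Omega$
by the linear parts of $\Gamma_\infty$. By a change of variables,
$m(2Y)$ is the average of $A(gy)w(gy)^p$ against the same measure.
Lemma~\ref{lem:decay} gives $m(2Y)\le e^{-p(2\pi\tau-\alpha)}m(Y)$.
Since $\EE h>0$, the result follows.
\end{proof}

\section{Orthogonal modular varieties}

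\subsection{Definitions and notation}
Let $n\ge10$. Write $L=\ZZ\ell\oplus\ZZ\ell'\oplus L_0$, where
$\ell,\ell'$ are isotropic, $(\ell,\ell')=1$, and their orthogonal
complement $L_0$ has signature $(1,n-1)$. Let $\Omega$ be one component
of the positive cone of $V=L_0\otimes\RR$, and put $|y|=\sqrt{(y,y)}$
on its closure. To $z\in D$ we attach
\[
Z=z+\ell'-\tfrac12(z,z)\ell.
\]
The real and imaginary parts of $Z$ are orthogonal of length $|y|$, and
span a positive plane. Let $r_z(v)$ be the length of the projection of
$v\in L$ on this plane. Then $r_z(\ell)=1/|y|$.

The subgroup $\mathrm O^+(L)\subset\mathrm O(L)$ preserving the
orientation of positive planes acts on $D$, and we put
$\Gamma=\mathrm O^+(L)/\{\pm1\}$. A modular form of weight $k$ is a
holomorphic function with $F(\gamma z)=(\gamma Z,\ell)^kF(z)$. By the
Koecher principle
\[
F=\sum_{\xi\in L_0\cap\overline\Omega}a(\xi)\ee((\xi,z)).
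\]
Its Petersson norm is $\|F\|=|F||y|^k$.

By Eichler's criterion, $\mathrm O^+(L)$ is transitive on primitive
isotropic vectors. The stabilizer of $\pm\ell$ in $\Gamma$ is
$\Gamma_\infty=L_0\rtimes\Gamma_0$, where $\Gamma_0\subset\mathrm O(L_0)$
is the stabilizer of $\Omega$. Since there is only one zero-dimensional
cusp, $\ord(F)>0$ if and only if $F$ is a cusp form. In that case
$\|F\|$ is bounded.

\subsection{The spectral gap}
Choose an orthonormal decomposition $L\otimes\RR=\RR^2\oplus\RR^n$, and
write $v=(v_+,v_-)$. Each of the last $n$ coordinates determines a
subgroup $\mathrm{SO}_0(2,1)$, whose orbit through the base point is a
totally geodesic complex disc. These $n$ discs are mutually orthogonal.
We normalize the invariant metric so that they have curvature $-1$. The
volume element is a multiple of $|y|^{-2n}dx\,dy$.

\begin{lemma}\label{lem:gap}
Equation \eqref{eq:curv} holds with $b=kn$. Inequality \eqref{eq:gap}
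holds with $\lambda=\lambda_0n$, for an absolute constant
$\lambda_0>0$.
\end{lemma}

\begin{proof}
The Laplacian at a point is the sum of the Laplacians along $n$ such
discs. Each disc is equivalent under $\mathrm{SO}_0(2,n)$ to
$\{ty_0\mid\img t>0\}$, with $y_0\in\Omega$. There $\log\|F\|$ is a
harmonic function plus $k\log\img t$, whose Laplacian is $-k$. This
proves the first assertion.

Lift $u\in C_c^\infty(X)$ to the quotient of $\mathrm{SO}_0(2,n)$ by its
intersection with $\mathrm O(L)$. Let $E_j$ be the mean square of the
gradient of $u$ in the two directions given by the $j$-th coordinate,
so that $\EE|\nabla u|^2=\sum E_j$. Any set $J$ of three coordinates
gives a subgroup $\mathrm{SO}_0(2,3)$. This group acts ergodically on
the quotient, by Moore's theorem, and it has property (T); see
\cite{Zimmer}. Its maximal compact subgroup fixes $u$, and
$\|\exp(W)u-u\|_2\le\|Wu\|_2$ for $W$ in its Lie algebra. Applying a
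Kazhdan pair to $u-\EE u$ and using the Cartan decomposition, we get
\[
\sum_{j\in J}E_j\ge3\lambda_0\Var(u),
\]
where $\lambda_0$ depends only on the group $\mathrm{SO}_0(2,3)$.
Averaging over $J$ proves the second assertion.
\end{proof}

\subsection{Counting isotropic vectors}
Recall the Siegel--Weil formula \cite{Weil}, in the form which keeps
only the terms of maximal rank. For $S\in\Sym_m(\QQ)$, let $\nu(S)$ be
the index in $\ZZ^m$ of $\{x\in\ZZ^m\mid Sx\in\ZZ^m\}$.

\begin{thm}[Siegel, Weil]\label{thm:SW}
Let $m\in\{1,2\}$, and let $\Phi$ be a Schwartz function on
$(L\otimes\RR)^m$. The mean over
$\gamma\in\mathrm O(L)\backslash\mathrm O(L\otimes\RR)$ of the sum of
$\Phi(\gamma^{-1}v_1,\dots,\gamma^{-1}v_m)$ over linearly independent
$v_1,\dots,v_m\in L$ equals
\[
\sum_{S\in\Sym_m(\QQ)}\nu(S)^{-n/2-1}
\int\Phi(v)\,\ee\Bigl(\tfrac12\sum_{i,j}s_{ij}(v_i,v_j)\Bigr)dv.
\]
Here $L$ has covolume one, and the series converges absolutely.
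\end{thm}

The passage from the adelic statement uses that $L$ is alone in its
genus, and that over each $\ZZ_q$ it is a sum of $n/2+1$ hyperbolic
planes. The series $\sum\nu(S)^{-s}$ over $\Sym_2(\QQ/\ZZ)$ converges
for $s>3$, and $\nu(S)\ge2$ for $S\ne0$. Therefore
\begin{equation}\label{eq:series}
\sum_{0\ne S\in\Sym_2(\QQ/\ZZ)}\nu(S)^{-n/2-1}=O(2^{-n/2}).
\end{equation}

We take $H(y)=|y|^n$, and fix a smooth non-zero $f$ as in
Section~\ref{sec:general}, independent of $n$. If $Y=R^{-n}$, then
\[
2N_Y(z)=\sum_{v\text{ primitive isotropic}}f\bigl(R^n/r_z(v)^n\bigr).
\]
Let $R_0=2\pi\rho_n$. This is the radius of the ball of volume one in
$\RR^n$. Put
\[
s_n=\frac{\zeta(n/2)}{\zeta(n/2+1)\zeta(n)}=1+O(2^{-n/2}),\qquad
I=2\pi\Bigl(\frac R{R_0}\Bigr)^n\int f(t)\frac{dt}{t^2}.
\]

\begin{prop}\label{prop:moments}
We have $\EE(2N_Y)=s_nI$. If $(R/R_0)^n\ge2$, then
\[
\sigma(Y)^2=O\bigl((R_0/R)^n+e^{-n/18}\bigr),
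\]
with an absolute implied constant.
\end{prop}

\begin{proof}
Let $Q(v)=(|v_+|^2-|v_-|^2)/2$, and set
\[
\Phi(v)=f(R^n/|v_-|^n)\,\chi(Q(v)).
\]
Here $\chi\ge0$ is smooth, $\chi(0)=1$, and its support is an interval
inside $(-1/2,1/2)$, so small that $v_+\ne0$ on the support of $\Phi$.
Only isotropic lattice vectors contribute to the sums in
Theorem~\ref{thm:SW}. In polar coordinates $dv_+=dQ\,d\theta$, so
\[
\int\Phi(v)\ee(sQ(v))dv=I\int\chi(t)\ee(st)dt.
\]
By Poisson summation, the sum of these integrals over any coset
$s\in s_0+\ZZ$ is $I$. Hence the mean of the sum over all non-zero
isotropic vectors is
\[
I\sum_{s\in\QQ/\ZZ}\nu(s)^{-n/2-1}=I\,\frac{\zeta(n/2)}{\zeta(n/2+1)}.
\]
Since $I$ is homogeneous of degree $n$ in $R$, M\"obius inversion gives
the first assertion.

Next apply the theorem to $\Phi(v)\Phi(v')$. Fix $s_{12}=a$, and sum
over $s_{11}$ and $s_{22}$ in given cosets of $\ZZ$. By Poisson
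summation in $Q(v)$ and $Q(v')$, the integrals add up to
$I^2\phi(a)$. Here $\phi(a)$ is the expectation of $\ee(a(v,v'))$ for
independent random isotropic vectors $v,v'$, each with law proportional
to $f(R^n/|v_-|^n)dv_-d\theta$.

Given all the other variables, the direction of $v_-$ is uniform on the
sphere. Moreover $|v_-|,|v_-'|\ge R_0$, and $2\pi R_0^2\ge n/e>n/3$.
Thus, in the notation of Appendix~\ref{app:a},
\[
|\phi(a)|\le\sup_{x\ge|a|n/3}|\Lambda(x)|.
\]
By Lemma~\ref{lem:bessel}, the sum $\sum_{j\in\ZZ}|\phi(a+j)|$ is
$1+O(e^{-n/18})$ for $a=0$, and $O(1)$ for every $a$. Together with
\eqref{eq:series}, this shows that the independent pairs contribute at
most $I^2(1+O(e^{-n/18}))$ to $\EE((2N_Y)^2)$.

A dependent pair of primitive vectors has $v'=\pm v$. Since
$f^2\le f$, such pairs contribute at most $2s_nI$. Subtracting
$(s_nI)^2$ and dividing by it gives the second assertion.
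\end{proof}

\section{Hecke bound}

\begin{thm}[Hecke bound]\label{thm:upper}
There are absolute constants $C$ and $n_0$ with the following property.
If $n\ge n_0$ and $F$ is a non-zero modular form of weight $k>0$ for
$\mathrm O^+(L)$, then
\[
\ord(F)\le(Cn^4)^{1/n}\rho_nk.
\]
\end{thm}

\begin{proof}
We may assume $\ord(F)>0$, so that $h$ is bounded. Define $R$ by
$(R/R_0)^n=4n^4$, and let $Y=R^{-n}$. By
Proposition~\ref{prop:moments}, both $\sigma(Y)$ and $\sigma(2Y)$ are
$O(n^{-2})$.

The map $gy=2^{1/n}y$ satisfies \eqref{eq:g} with $\alpha=k\log2/n$.
If $a(\xi)\ne0$ and $H(y)\ge Y$, the reversed Cauchy--Schwarz
inequality in $\Omega$ gives
\[
(\xi,gy-y)\ge(2^{1/n}-1)|\xi||y|\ge\frac{\log2}{n}\cdot\frac{\ord(F)}R.
\]
By Lemma~\ref{lem:gap} we have $\lambda/b=\lambda_0/k$. For large $n$,
Proposition~\ref{prop:main} now yields
\[
\frac{\lambda_0\log2}{n}\Bigl(\frac{2\pi\ord(F)}{kR}-1\Bigr)
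\le\frac{C_1}{n^2}.
\]
Hence $2\pi\ord(F)\le kR(1+C_2/n)$, with $C_1$ and $C_2$ absolute. The
theorem follows with $C=4e^{C_2}$.
\end{proof}

\section{Forms of large order}

We now count conditions as in \cite{Tai}. In this section volumes are
taken with respect to $\omega^n/n!$, where
$\omega=-\frac i{2\pi}\partial\bar\partial\log(y,y)$ is the Chern form
of the bundle of forms of weight one. By Hirzebruch--Mumford
proportionality (see \cite{GHS}), the space $S_k$ of cusp forms of even
weight $k$ satisfies
\begin{equation}\label{eq:dim}
\dim S_k\sim\vol(X)k^n\qquad(k\to\infty).
\end{equation}

\begin{thm}\label{thm:lower}
Let $n\ge10$. For every sufficiently large even $k$ there is a non-zero
$F\in S_k$ with $\ord(F)\ge4^{-1/n}\rho_nk$.
\end{thm}

\begin{proof}
Let $\beta$ be the Lebesgue volume of
$\Gamma_0\backslash\{\xi\in\Omega\mid|\xi|<1\}$, where $L_0$ has
covolume one. The gradient of $\frac1{4\pi}\log(y,y)$ is
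$\xi=y/(2\pi(y,y))$. The map $(x,y)\mapsto(x,\xi)$ is equivariant for
$\Gamma_\infty$ and transforms $\omega^n/n!$ into $dx\,d\xi$. Hence
$\Gamma_\infty\backslash\{|y|>1/R\}$ has volume $\beta(R/2\pi)^n$.
Unfolding $\EE N_Y$ and comparing with Proposition~\ref{prop:moments},
we find
\begin{equation}\label{eq:beta}
\beta\rho_n^n=\pi s_n\vol(X).
\end{equation}

The coefficient $a(\xi)$ depends only on the $\Gamma_0$-orbit of $\xi$.
Fix $\theta>0$. By Lemma~\ref{lem:count}, \eqref{eq:dim} and
\eqref{eq:beta}, the number of orbits with
$0<|\xi|\le\theta^{1/n}\rho_nk$ is at most
\begin{equation}\label{eq:count}
(\pi s_n\theta+o(1))\dim S_k.
\end{equation}
We have $s_n\le\zeta(5)<4/\pi$. So for $\theta=1/4$ and $k$ large there
are fewer conditions than $\dim S_k$.
\end{proof}

\begin{remark}
Taking $\theta=Cn^4$ in \eqref{eq:count} shows that, in large weight,
Theorem~\ref{thm:upper} requires $O(n^4\dim S_k)$ coefficients of a cusp
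form. We do not know the best exponent of $n$ here.
\end{remark}

\section{Totally real fields, general weights and levels}\label{sec:hilbert}

Let $K$ be a totally real field of degree $d$, and let $\Gamma$ be the
image in $\mathrm{PSL}_2(K)$ of a congruence subgroup of
$\mathrm{SL}_2(K)$. Now $\Omega=\RR_{>0}^d$, and $D$ carries the product
of the Poincar\'e metrics. Let $\Gamma_\infty$ be the stabilizer of
infinity and $H(y)=y_1\cdots y_d$. The volume of
$\Gamma_\infty\backslash\{H>Y\}$ equals $c/Y$ for a constant $c$. For a
weight $(k_1,\dots,k_d)$ with all $k_j\ge1$, put
\[
T_0=\frac{\vol(X)}{c}\prod_{j=1}^d\frac{k_j}{4\pi}.
\]

\begin{thm}\label{thm:hilbert}
Let $F=\sum a(\xi)\ee(\xi_1z_1+\dots+\xi_dz_d)$ be a Hilbert modular
form of this weight and level. If $a(\xi)=0$ for all $\xi$ with
$\Nm(\xi)\le3000d^2T_0$, including $\xi=0$, then $F=0$.
\end{thm}

We need two results from the spectral theory of $\mathrm{GL}_2$.
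\begin{itemize}
\item Inequality \eqref{eq:gap} holds with $\lambda=3/16$ for the
  gradient along any one factor of $D$. For the cuspidal spectrum this
  is the bound of Gelbart and Jacquet \cite{GJ1}. The continuous
  spectrum is tempered, and the residual spectrum of $X$ consists of
  the constants \cite{GJ2}.
\item The average of the Eisenstein series $\sum H(\img\gamma z)^s$
  over the horosphere $H=Y$ is $Y^s+\varphi(s)Y^{1-s}$. In
  $\mathrm{Re}\,s\ge1/2$ the only pole of $\varphi$ is at $s=1$, with
  residue $c/\vol(X)$, and $\varphi$ is bounded in vertical strips away
  from it. On $\mathrm{Re}\,s=1/2$ it is a diagonal entry of a unitary
  matrix \cite{GJ2}.
\end{itemize}

\begin{lemma}\label{lem:hvar}
If $f$ is the characteristic function of $(1,2]$, then
$\EE N_Y=c/(2Y\vol(X))$ and $\Var(N_Y)\le2\EE N_Y$.
\end{lemma}

\begin{proof}
The first formula follows by unfolding. For the second, suppose for the
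moment that $f$ is smooth. Unfold one factor of $\EE N_Y^2$, express the
other by Mellin inversion, and move the contour to
$\mathrm{Re}\,s=1/2$. The pole contributes $(\EE N_Y)^2$. The term
$Y^s$ contributes
\[
\frac{c}{\vol(X)}\int f(t/Y)^2\frac{dt}{t^2}.
\]
The remaining term is at most this quantity in absolute value, by
$|\varphi|\le1$, Cauchy--Schwarz and Plancherel. Now approximate the
characteristic function from below by smooth functions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hilbert}]
Suppose $F\ne0$, and let $k_1$ be the smallest weight. We use
$w(y)=\prod y_j^{k_j/2}$ and the gradient along the first factor. Then
$b=k_1/2$ and $p=3/(8k_1)$. If $F$ is a cusp form, $h$ is bounded.
Otherwise the weight is parallel and $h^2=O(H^{3/8})$ in the coordinates
of each cusp. In both cases $h\in L^2(X)$.

Choose $Y=c/(400d^2\vol(X))$. By Lemma~\ref{lem:hvar} we have
$\sigma(Y)\le1/(10d)$ and $\sigma(2Y)\le\sqrt2/(10d)$, whence
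\[
\log\frac{1+\sigma(Y)}{1-\sigma(2Y)}<\frac{0.253}{d}.
\]
Define $s$ by $s\sum1/k_j=\log2$, so that $sd\ge k_1\log2$. The map
$gy=(e^{s/k_j}y_j)_j$ satisfies \eqref{eq:g} with $\alpha=sd/2$. If
$a(\xi)\ne0$ and $H(y)\ge Y$, then $\xi$ is totally positive, and the
inequality of arithmetic and geometric means gives
\[
(\xi,gy-y)\ge s\sum_j\frac{\xi_jy_j}{k_j}
\ge sd\Bigl(\frac{3000d^2T_0Y}{\prod k_j}\Bigr)^{1/d}
=\frac{sd}{4\pi}\,7.5^{1/d}.
\]
The left side in Proposition~\ref{prop:main} is therefore at least
\[
\frac{3}{8k_1}\cdot\frac{sd}2\,(7.5^{1/d}-1)
\ge\frac{3\log2\,\log7.5}{16d}>\frac{0.26}{d},
\]
a contradiction.
\end{proof}

\begin{remark}
The factor $3000d^2$ cannot be replaced by any constant smaller than
$1$. Indeed, in even parallel weight $k$, the number of
$\Gamma_\infty$-orbits of totally positive indices with
$\Nm(\xi)\le T$ is asymptotic to $cT$. By Shimizu's formula
\cite{Shimizu}, the dimension of the space of cusp forms is asymptotic
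to $\vol(X)(k/4\pi)^d=cT_0$.
\end{remark}

\begin{remark}
Our proofs are analytic. They do not give the corresponding statements
for congruences modulo a prime.
\end{remark}

\section{Examples}

\subsection{The case $n=10$}
Here the constants in \eqref{eq:beta} can be checked independently. By
Hashimoto and Ueda \cite{HU}, the ring of modular forms is free on
generators of weights $4,10,12,16,18,22,24,28,30,36,42$. If $P$ is the
product of these weights, then $\vol(X)=2/(10!\,P)$. The group
$\Gamma_0$ is the Coxeter group $E_{10}$, whose fundamental simplex has
hyperbolic volume $\zeta(5)/22295347200$ by \cite{JKRT}. The number
$\beta$ is one tenth of this volume. Both
$\beta\rho_{10}^{10}/\vol(X)$ and $\pi s_{10}$ are then approximately
$3.199$.

\subsection{The groups $\Gamma_0(\mathfrak n)$}
Let $K$ have discriminant $D_K$, different $\mathfrak d$ and regulator
$R_K$, and let $m$ be the index of $\Gamma_0(\mathfrak n)$ in
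$\mathrm{SL}_2(\mathcal O_K)$. Siegel's formula gives
$\vol(X)=2m\pi^{-d}D_K^{3/2}\zeta_K(2)$, and $c=2^{d-1}R_KD_K^{1/2}$.
So a form of level $\mathfrak n$ is determined by its coefficients with
\[
\Nm(\xi\mathfrak d)\le3000d^2\cdot
\frac{4mD_K^2\zeta_K(2)}{R_K}\prod_{j=1}^d\frac{k_j}{8\pi^2}.
\]
For $K=\QQ$ the expression after the factor $3000d^2$ is $km/12$, the
bound of Hecke's theorem.

\appendix

\section{The Fourier transform of the sphere}\label{app:a}

Let $\Lambda(x)$ be the average of $e^{ixu_1}$ over the unit vectors
$u\in\RR^n$.

\begin{lemma}\label{lem:bessel}
For $n\ge10$ we have
$\sum_{j\ge1}\sup_{x\ge jn/3}|\Lambda(x)|=O(e^{-n/18})$.
\end{lemma}

\begin{proof}
Put $\kappa=n/2-1$. We use the classical formulas \cite{Watson}
\[
\Lambda(x)=\kappa!\,(2/x)^\kappa J_\kappa(x)=\prod_{l\ge1}(1-x^2/x_l^2),
\]
where the positive zeros $x_l$ of $J_\kappa$ satisfy $x_l>\kappa$ and
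$\sum x_l^{-2}=1/(2n)$. For $n/3\le x\le\kappa$, the product gives
$0<\Lambda(x)\le e^{-x^2/(2n)}\le e^{-n/18}$. For $x\ge\kappa$, the bound
$|J_\kappa|\le1$ and Stirling's formula give
\[
|\Lambda(x)|\le3\sqrt\kappa\,\Bigl(\frac{2\kappa}{ex}\Bigr)^\kappa.
\]
Thus the term $j=1$ is at most
$\max(e^{-n/18},3\sqrt\kappa(2/e)^\kappa)$. Each term with $j\ge2$ is at
most $3\sqrt\kappa(3/(ej))^\kappa$. Summing proves the lemma.
\end{proof}

\section{Counting Fourier coefficients}

\begin{lemma}\label{lem:count}
For fixed $n$ and $t\to\infty$, the number of $\Gamma_0$-orbits of
$\xi\in L_0\cap\Omega$ with $|\xi|\le t$ is at most $(\beta+o(1))t^n$.
\end{lemma}

\begin{proof}
By reduction theory \cite[Chapter II]{AMRT}, the group $\Gamma_0$ has a
fundamental domain which is a finite union of rational polyhedral cones
in $\overline\Omega$. After subdividing, we may assume that each cone is
spanned by a basis $\eta_1,\dots,\eta_n$ of $L_0$. It is enough to
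compare, in each cone, the number of points $\xi=\sum x_i\eta_i$ with
$0<|\xi|\le t$ with the volume of that region.

Fix $B>1$. The part where all $x_i\le Bt$ is the dilate of a bounded
Jordan measurable set, so its number of lattice points is asymptotic to
its volume. Consider a point with, say, $x_1>Bt$. It is not a multiple
of $\eta_1$, because $0<|\xi|\le t$ and $(\eta_1,\eta_1)\in\ZZ$. Since
$(\eta_1,\eta_j)\ge1$ for $j\ne1$, and all other products are
non-negative, we have $x_1x_j\le t^2$ for $j\ne1$. In particular
$x_1\le t^2$. The number of such points is at most
\[
\sum_{x_1>Bt}(2t^2/x_1)^{n-1}=O_n(B^{2-n}t^n).
\]
Letting $t\to\infty$ and then $B\to\infty$ completes the proof.
\end{proof}

\end{document}
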